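\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dimnuc}{\mathrm{dim}_{\mathrm{nuc}}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\supp}{\operatorname{supp}}

\title[Nuclear dimension of partial crossed products]{A short proof of finite nuclear dimension for crossed products by partial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof that the crossed product by any partial automorphism of a $d$-dimensional locally compact Hausdorff second countable space has nuclear dimension at most $3d+3$. For minimal partial automorphisms which are not global, and for partial actions of finite groups, the decomposition rank is at most $d$. This recovers all of Geffen's estimates for partial crossed products, with the same or better constants, and removes the restrictions on the space and on the partial automorphism. The theorem of Hirshberg and Wu on global systems is not used; its second countable case is reproved with a linear bound.
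\end{abstract}

\maketitle

\section{Introduction}\label{s:Int}

Finite nuclear dimension, introduced by Winter and Zacharias \cite{WZ}, is the regularity hypothesis in the classification of simple nuclear $C^*$-algebras, and much work has gone into verifying it for crossed products. Let $X$ be a space of covering dimension $d<\infty$. For minimal homeomorphisms of a compact metrizable $X$, Toms and Winter \cite{TW} obtained the bound $2d+1$. Szab\'o \cite{Sza} proved finiteness for free actions of $\Z$, and the bound $2d+1$ was extended to these in \cite{ALSS}. Hirshberg and Wu \cite{HW} then allowed periodic points as well: every homeomorphism of a locally compact Hausdorff space satisfies
\[\dimnuc(C_0(X)\rtimes\Z)\leq 2d^2+6d+4.\]

Geffen \cite{Gef} studied the same question for partial actions, and especially for \emph{partial automorphisms}, that is, homeomorphisms between two open subsets of $X$. That paper obtains bounds for globalizable partial actions, for finite cyclic groups, for minimal partial automorphisms, and for partial automorphisms of zero-dimensional and certain one-dimensional spaces. The method is to pass through extensions and direct limits until the results of \cite{HW} apply, with a separate reduction for each class. It was adapted to Cuntz--Pimsner algebras of minimal systems in \cite{Ket}. Free partial actions on zero-dimensional spaces are also accessible through dynamic asymptotic dimension \cite{Bon,AB}. The general case is left open in \cite{Gef}.

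\begin{Prob}\label{pr:General}
Does the crossed product by an arbitrary partial automorphism of a finite dimensional space have finite nuclear dimension?
\end{Prob}

It turns out to be easier to treat the general case directly than to carry out the reductions. We prove the following.

\begin{Thm}\label{t:Main}
Let $X$ be a locally compact Hausdorff second countable space of covering dimension $d<\infty$.
\begin{enumerate}
\item If $\theta$ is a partial automorphism of $X$, then $\dimnuc(C_0(X)\rtimes_\theta\Z)\leq 3d+3$. If $\theta$ has no periodic points, the bound is $2d+1$.
\item If $\theta$ is a minimal partial automorphism which is not a homeomorphism of $X$ onto itself, then $\dr(C_0(X)\rtimes_\theta\Z)\leq d$.
\item If $\theta$ is a partial action of a finite group $G$, then $\dr(C_0(X)\rtimes_\theta G)\leq d$.
\item If $\theta$ is a partial action of $\Z$ with a Hausdorff globalization, then $\dimnuc(C_0(X)\rtimes_\theta\Z)\leq 3d+3$.
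\end{enumerate}
\end{Thm}

The table compares this with the main results of \cite{Gef}, numbered as in the arXiv version. The auxiliary estimates of that paper are recovered in Remark~\ref{r:Rest}.

\begin{center}
\small
\begin{tabular}{lll}
System & Bound in \cite{Gef} & Bound here\\
\hline
globalizable, $G=\Z$ (Cor.~3.3) & $\dimnuc\leq 2d^2+6d+4$ & $\dimnuc\leq 3d+3$\\
$d=0$ (Thm.~3.7) & $\dimnuc\leq 4$ & $\dimnuc\leq 3$\\
$G$ finite (Cor.~4.6) & $\dr\leq d$ for cyclic $G$ & $\dr\leq d$\\
minimal, not global (Thm.~7.5) & $\dimnuc\leq 2d+6$ & $\dr\leq d$\\
certain spaces with $d=1$ (Cor.~8.17) & $\dimnuc\leq 21$ & $\dimnuc\leq 6$
\end{tabular}
\end{center}

The proof of (1) cuts the system into three parts. The first is a compact set of periodic orbits of small period. Away from it we find an open set $V$ which every orbit visits, but at most $d+1$ times in any $N$ consecutive steps. The second part consists of the points a few steps from $V$, and the third is what remains. An orbit cannot stay long in the second part because its visits to $V$ are rare, and it cannot stay long in the third because it has to return to $V$. All three parts therefore give subhomogeneous algebras.

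What keeps the argument short is that the visits to $V$ may come in clusters of size $d+1$. Such a set is given by an explicit formula and an induction on dimension. We need no general position argument, no Rokhlin towers, and no analysis of the boundaries of the domains. No result of \cite{Gef} or \cite{HW} enters the proof. The only substantial theorem on $C^*$-algebras that we quote, which those papers also use, is Winter's formula for the decomposition rank of a subhomogeneous algebra.

Several of the ideas are taken from earlier work. Splitting off the short periodic orbits with a quasicentral approximate unit is the strategy of \cite{HW}. Approximating by two subhomogeneous subalgebras goes back to \cite{TW} and was developed in \cite{GWY,ALSS}. Shrinking the domain of $\theta$ until its orbits become bounded is an idea of \cite{Gef}, and our proof of (2) condenses the one given there. The construction of $V$ combines Krieger's marker construction \cite{Kri} with the induction on dimension of Kasprowski--R\"uping \cite{KR} and Bartels \cite{Bar} (see also \cite{Pil}). It stands in for the marker lemmas of Gutman \cite{Gut} and Szab\'o \cite{Sza}. Estimates related to Proposition~\ref{p:Bounded} appear in \cite{HW,Gef,BoL}.

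The paper is arranged as follows. Section~\ref{s:Pre} fixes notation and states the results we quote. Section~\ref{s:Bnd} treats partial actions with bounded orbits, which include those of finite groups. Section~\ref{s:Min} treats minimal partial automorphisms. The set $V$ is constructed in Section~\ref{s:Mark}, and Section~\ref{s:Gen} contains the general bound and its consequences. We do not claim that the constant $3d+3$ is optimal.

\section{Preliminaries}\label{s:Pre}

Throughout, $X$ is a non-empty locally compact Hausdorff second countable space and $d=\dim(X)<\infty$. Our reference for partial actions is \cite{Exel}.

A \emph{partial action} of a countable group $G$ on $X$ consists of open sets $D_g\subseteq X$ and homeomorphisms $\theta_g\colon D_{g^{-1}}\to D_g$, where $\theta_1=\id_X$ and $\theta_{gh}$ extends $\theta_g\circ\theta_h$. The \emph{orbit} of $x$ is $\{\theta_g(x): x\in D_{g^{-1}}\}$, and a set is \emph{invariant} if it is a union of orbits. The action is \emph{minimal} if $\emptyset$ and $X$ are the only closed invariant sets.

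The crossed product $C_0(X)\rtimes_\theta G$ is the enveloping $C^*$-algebra of the $^*$-algebra spanned by the elements $f\delta_g$, $f\in C_0(D_g)$, with
\[(f\delta_g)(f'\delta_h)=f\cdot(f'\circ\theta_{g^{-1}})\,\delta_{gh},\qquad (f\delta_g)^*=(\bar f\circ\theta_g)\,\delta_{g^{-1}}.\]
We have $\|f\delta_g\|=\|f\|$. The subalgebra $C_0(X)$ contains an approximate unit, and bounded continuous functions on $X$ act as multipliers. A closed invariant set $Y$ gives an exact sequence \cite[Theorem~22.9]{Exel}
\begin{equation}\label{e:ses}
0\to C_0(X\setminus Y)\rtimes G\to C_0(X)\rtimes G\to C_0(Y)\rtimes G\to 0.
\end{equation}

A partial automorphism $\theta\colon D_{-1}\to D_1$ generates a partial action of $\Z$ by its powers $\theta^n\colon D_{-n}\to D_n$, each taken on its natural domain. A statement such as $\theta^j(x)\in V$ includes the assertion that $\theta^j(x)$ is defined.

We use three classical facts from dimension theory. By convention, $\dim(\emptyset)=-1$.

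\begin{Thm}\cite[Sections~1.1, 1.5, 1.7 and Theorem~1.12.4]{Eng}\label{t:Dim}
Let all spaces be separable and metrizable.
\begin{enumerate}
\item Dimension does not increase on passing to a subspace. A countable union of $F_\sigma$-subsets of dimension at most $k$ has dimension at most $k$.
\item If $Z\subseteq X$ and $\dim(Z)\leq k$, where $k\geq 0$, then every point of $Z$ has arbitrarily small open neighbourhoods $U$ in $X$ with $\dim(Z\cap\partial U)\leq k-1$.
\item (Hurewicz) If $P$ is $\sigma$-compact and $p\colon P\to X$ is a continuous map with fibres of dimension at most $s$, then $\dim(P)\leq\dim(X)+s$.
\end{enumerate}
\end{Thm}

Part (3) is usually stated for closed maps. The form above follows by restricting $p$ to compact subsets and applying (1).

We write c.p.c.\ for completely positive and contractive. Such a map has \emph{order zero} if it preserves orthogonality of positive elements.

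\begin{Def}\cite{KW,WZ}
A map $T\colon A\to A$ on a $C^*$-algebra \emph{has $m$ colours} if $T=\sum_{i=1}^m\varphi_i\circ\psi_i$, where $\psi_i\colon A\to E_i$ is a c.p.c.\ map into a finite dimensional $C^*$-algebra and $\varphi_i\colon E_i\to A$ is a c.p.c.\ order zero map. The \emph{nuclear dimension} satisfies $\dimnuc(A)\leq m-1$ if $\id_A$ is a point-norm limit of maps with $m$ colours. If the maps $\sum_i\varphi_i\colon\bigoplus_iE_i\to A$ can also be taken contractive, then the \emph{decomposition rank} satisfies $\dr(A)\leq m-1$.
\end{Def}

When maps are added, their numbers of colours add.

\begin{Prop}\cite{KW,WZ}\label{p:Perm}
\mbox{}
\begin{enumerate}
\item $\dimnuc(A)\leq\dr(A)$. Neither invariant increases on passing to a quotient or a hereditary subalgebra.
\item If every finite subset of a dense subset of $A$ lies in a $C^*$-subalgebra of decomposition rank at most $d$, then $\dr(A)\leq d$.
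\item $\dimnuc(A)\leq\dimnuc(J)+\dimnuc(A/J)+1$ for every ideal $J$ in $A$.
\item A c.p.c.\ order zero map from a finite dimensional $C^*$-algebra into a quotient $A/J$ lifts to a c.p.c.\ order zero map into $A$.
\end{enumerate}
\end{Prop}

Let $\Prim_k(A)$ be the space of kernels of $k$-dimensional irreducible representations of $A$. For separable $A$ it is locally compact, Hausdorff and second countable \cite[3.3.4, 3.6.4]{Dix}.

\begin{Thm}\cite[Theorem~1.6]{Win}\label{t:Winter}
If $A$ is separable and the dimensions of its irreducible representations are bounded, then $\dr(A)=\max_k\dim(\Prim_k(A))$.
\end{Thm}

An approximate unit $(e_k)$ of an ideal $J$ in $A$ is \emph{quasicentral} if $\|e_ka-ae_k\|\to0$ for all $a\in A$. For separable $A$, such a sequence exists in the convex hull of any approximate unit of $J$ \cite[Theorem~1]{Arv}. The next lemma isolates the two halves of the proof of \cite[Proposition~2.9]{WZ}.

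\begin{lma}\label{l:Colours}
Let $A$ be a separable $C^*$-algebra, $F\subseteq A$ a finite set, and $\varepsilon>0$.
\begin{enumerate}
\item Let $g$ be a positive contractive multiplier of $A$ such that $gFg$ lies in a $C^*$-subalgebra $B$ with $\dimnuc(B)\leq m-1$. Then some $T\colon A\to A$ with $m$ colours satisfies $\|T(a)-gag\|<\varepsilon$ for $a\in F$.
\item Let $J$ be an ideal with $\dimnuc(A/J)\leq m-1$ and quasicentral approximate unit $(e_k)$. Then for every large $k$, some $T\colon A\to A$ with $m$ colours satisfies $\|T(a)-(1-e_k)a\|<\varepsilon$ for $a\in F$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Choose a map $\sum_i\varphi_i\circ\psi_i$ on $B$ with $m$ colours which moves the elements of $gFg$ by less than $\varepsilon$. Extend each $\psi_i$ to a c.p.c.\ map on $A$ by Arveson's extension theorem, and precompose with $a\mapsto gag$.

(2) Let $q\colon A\to A/J$ be the quotient map. Choose a map $\sum_i\varphi_i\circ\psi_i$ on $A/J$ with $m$ colours which moves the elements of $q(F)$ by less than $\varepsilon$, and lift each $\varphi_i$ to a c.p.c.\ order zero map $\tilde\varphi_i\colon E_i\to A$. By quasicentrality,
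\[x\mapsto\big((1-e_k)^{1/2}\tilde\varphi_i(x)(1-e_k)^{1/2}\big)_k\]
defines a c.p.c.\ order zero map into $\ell^\infty(A)/c_0(A)$. Lift it to a sequence of c.p.c.\ order zero maps $\varphi_{i,k}\colon E_i\to A$, and put $T_k=\sum_i\varphi_{i,k}\circ\psi_i\circ q$. For $a\in F$ and $b=\sum_i\tilde\varphi_i(\psi_i(q(a)))$ we have $T_k(a)-(1-e_k)b\to0$, while $\|(1-e_k)(b-a)\|\to\|q(b)-q(a)\|<\varepsilon$.
\end{proof}

\section{Partial actions with bounded orbits}\label{s:Bnd}

A single estimate covers all the subhomogeneous algebras that we will meet. It contains Theorem~\ref{t:Main}(3).

\begin{Prop}\label{p:Bounded}
Let $G$ be a finite group or $\Z$, and let $\theta$ be a partial action of $G$ on $X$ whose orbits have at most $m$ points. Then $\dr(C_0(X)\rtimes_\theta G)\leq d+1$. If all stabilizers are finite, then $\dr(C_0(X)\rtimes_\theta G)\leq d$.
\end{Prop}

\begin{proof}
Write $A=C_0(X)\rtimes_\theta G$. Put $s=0$ if all stabilizers are finite, and $s=1$ otherwise.

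For an irreducible representation $\rho$ of $A$, define a non-empty closed set $Z_\rho$ by $\ker\rho\cap C_0(X)=C_0(X\setminus Z_\rho)$. It is invariant, because $bb^*=|f|^2$ and $b^*b=|f|^2\circ\theta_g$ for $b=f\delta_g$. By \eqref{e:ses}, $\rho$ factors through $C_0(Z_\rho)\rtimes G$. Two disjoint non-empty invariant open subsets of $Z_\rho$ would give orthogonal ideals on which $\rho$ is non-zero, contradicting irreducibility. Hence the union of the translates of any non-empty open subset of $Z_\rho$ is dense in $Z_\rho$. Baire's theorem, applied to a countable base, gives a dense orbit in $Z_\rho$. This orbit is finite, so it equals $Z_\rho$.

Now let $Z=\{x_1,\dots,x_l\}$ be an orbit, with $x_i=\theta_{g_i}(x_1)$, and let $H$ be the stabilizer of $x_1$. The partial isometries $1_{x_i}\delta_{g_i}$ identify $C(Z)\rtimes G$ with $M_l(B)$, where $B$ is the corner of the projection $1_{x_1}$. This corner is generated by the unitary representation $h\mapsto 1_{x_1}\delta_h$ of $H$, so it is a quotient of $C^*(H)$. Consequently $\Prim(C(Z)\rtimes G)$ is finite if $H$ is finite, and embeds in the circle if $H\cong\Z$. It also follows that the irreducible representations of $A$ have dimension at most $m|G|$ if $G$ is finite, and at most $m$ if $G=\Z$.

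By Theorem~\ref{t:Winter}, it remains to show that $P=\Prim_k(A)$ has dimension at most $d+s$. We identify representations with their kernels. For an open set $O\subseteq X$, the condition $Z_\rho\cap O\neq\emptyset$ says that $\rho(C_0(O))\neq0$, so it is an open condition on $\rho$. Therefore $|Z_\rho\cap O|\geq2$ is an open condition too, and
\[P_O=\{\rho\in P: |Z_\rho\cap O|=1\}\]
is locally closed in $P$, hence $\sigma$-compact. Let $p\colon P_O\to O$ send $\rho$ to the point of $Z_\rho\cap O$. This map is continuous, since the preimage of an open set $O'\subseteq O$ is given by $Z_\rho\cap O'\neq\emptyset$. Its fibre over $x$ lies in $\Prim(C(Z)\rtimes G)$, where $Z$ is the orbit of $x$, and so has dimension at most $s$. By Theorem~\ref{t:Dim}(3), $\dim(P_O)\leq d+s$. As $O$ runs through a countable base, the sets $P_O$ cover $P$, and Theorem~\ref{t:Dim}(1) finishes the proof.
\end{proof}

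\section{Minimal partial automorphisms}\label{s:Min}

From here until the end of the proof of Theorem~\ref{t:General}, $\theta\colon D_{-1}\to D_1$ is a partial automorphism of $X$ and $A=C_0(X)\rtimes_\theta\Z$. We first explain how Proposition~\ref{p:Bounded} produces subalgebras of $A$. The minimal case then follows at once.

\begin{Def}
A \emph{string} of length $m$ is a tuple $(x,\theta(x),\dots,\theta^{m-1}(x))$. Its entries are always counted by position. A subset of $D_{-1}$ is \emph{short} if the strings lying in it have bounded length.

A \emph{monomial} of degree $n\geq0$ is an element $f\delta_n$ with $f\in C_c(D_n)$. Its \emph{track} is the open set
\[\{\theta^{-j}(x): f(x)\neq0,\ 1\leq j\leq n\}.\]
\end{Def}

The monomials and their adjoints span a dense subspace of $A$. The closure of the track of $f\delta_n$ lies in $\bigcup_{j=1}^n\theta^{-j}(\supp f)$, which is a compact subset of $D_{-1}$.

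For a compact set $C\subseteq D_{-1}$, put
\[C^{[n]}=\{x\in X:\theta^j(x)\in C\text{ for all }|j|\leq n\}.\]
This is the set of midpoints of the strings of length $2n+1$ in $C$. Those strings form a closed subset of $C^{2n+1}$, so $C^{[n]}$ is compact.

\begin{lma}\label{l:Short}
A family of monomials whose tracks lie in one short set is contained in a $C^*$-subalgebra of $A$ with decomposition rank at most $d$.
\end{lma}

\begin{proof}
The union $O$ of the tracks is open and short. Hence the partial automorphism $\eta=\theta|_O$ of $X$ has uniformly bounded orbits and no periodic points. By Proposition~\ref{p:Bounded}, $\dr(C_0(X)\rtimes_\eta\Z)\leq d$. The inclusion of algebraic crossed products induces a $^*$-homomorphism $C_0(X)\rtimes_\eta\Z\to A$, whose image also has decomposition rank at most $d$. If $f\delta_n$ belongs to the family, then $\{f\neq0\}$ lies in the range of $\eta^n$, so $f\delta_n$ lies in this image.
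\end{proof}

\begin{Thm}\label{t:Minimal}
If $\theta$ is minimal and $D_{-1}\cap D_1\neq X$, then $\dr(A)\leq d$.
\end{Thm}

\begin{proof}
Let $C\subseteq D_{-1}$ be compact. The set $\bigcap_nC^{[n]}$ is closed, invariant and contained in $D_{-1}\cap D_1$, so it is empty. By compactness some $C^{[n]}$ is empty, which means that $C$ is short. Thus Lemma~\ref{l:Short} applies to every finite family of monomials, and Proposition~\ref{p:Perm}(2) gives the result.
\end{proof}

This proves Theorem~\ref{t:Main}(2).

\section{Markers}\label{s:Mark}

The following lemma is the dynamical ingredient of the general case. For $N\geq1$, consider the open set
\[\Omega_N=\{x\in D_{-N}\cap D_N:\theta^j(x)\neq x\text{ for }1\leq j\leq N\}.\]

\begin{lma}\label{l:Marker}
There is an open set $V\subseteq\Omega_N$ such that
\begin{enumerate}
\item every orbit which meets $\Omega_N$ meets $V$;
\item every string of length at most $N$ has at most $d+1$ entries in $V$.
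\end{enumerate}
\end{lma}

\begin{proof}
Call an open set $W\subseteq\Omega_N$ \emph{separated} if $\theta^j(W)\cap W=\emptyset$ for $1\leq j\leq N$. A union of $d+1$ separated sets satisfies (2). It therefore suffices to prove the following claim, by induction on $k$, and to take $Z=X$ and $k=d$.

\smallskip
\emph{If $Z\subseteq X$ is invariant and $\dim(Z)\leq k$, then some union of $k+1$ separated sets meets every orbit in $Z$ which meets $\Omega_N$.}
\smallskip

For $k=-1$ there is nothing to prove, so let $k\geq0$. Every sufficiently small open neighbourhood of a point of $\Omega_N$ is separated and has compact closure in $\Omega_N$. By Theorem~\ref{t:Dim}(2), we can cover $Z\cap\Omega_N$ by countably many such sets $U_1,U_2,\dots$ with $\dim(Z\cap\partial U_i)\leq k-1$. Put
\[W=\bigcup_i\Big(U_i\setminus\bigcup_{l<i}\ \bigcup_{|j|\leq N}\theta^j(\overline{U_l})\Big),\qquad
Z'=\bigcup_i\bigcup_{j\in\Z}\theta^j(Z\cap\partial U_i\cap D_{-j}).\]
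The set $W$ is open, since a compact set is removed from each $U_i$. It is separated: two of its points which are between $1$ and $N$ steps apart cannot come from the same index $i$, because $U_i$ is separated, nor from indices $l<i$, because of what was removed from $U_i$.

The set $Z'$ is invariant. Each term in its definition is homeomorphic to a subset of $Z\cap\partial U_i$, and is the intersection of $Z$ with the $\sigma$-compact set $\theta^j(\partial U_i\cap D_{-j})$. Hence $\dim(Z')\leq k-1$ by Theorem~\ref{t:Dim}(1).

Consider an orbit in $Z$ which meets $\Omega_N$. Let $i$ be the least index for which it contains a point $x\in\overline{U_i}$. If $x\in U_i$, then $x\in W$ by the minimality of $i$. Otherwise $x\in\partial U_i$, and the orbit lies in $Z'$. So $W$, together with the $k$ separated sets which the inductive hypothesis gives for $Z'$, is as required.
\end{proof}

\section{General partial automorphisms}\label{s:Gen}

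We now prove Theorem~\ref{t:Main}(1), which answers Problem~\ref{pr:General}.

\begin{Thm}\label{t:General}
For every partial automorphism $\theta$ of $X$,
\[\dimnuc(C_0(X)\rtimes_\theta\Z)\leq3d+3.\]
If $\theta$ has no periodic points, then $\dimnuc(C_0(X)\rtimes_\theta\Z)\leq2d+1$.
\end{Thm}

\begin{proof}
Fix a finite set $F$ of monomials of norm at most one, and $\varepsilon>0$. We construct a map $T$ with $3d+4$ colours, or $2d+2$ colours if there are no periodic points, such that $\|T(a)-a\|<5\varepsilon$ for $a\in F$. This suffices, because maps with $m$ colours are linear, preserve adjoints, and have norm at most $m$.

Choose an integer $r\geq1$ such that $n\leq r$ and $\pi n/(2r)<\varepsilon$ for every degree $n$ occurring in $F$. Put $N=6r(d+2)$.

\medskip
\noindent\emph{Step 1: removing the small periods.}
Let $C\subseteq D_{-1}$ be the closure of the union of the tracks of the elements of $F$, and let
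\[Y=\{x\in C^{[N]}:\theta^p(x)=x\text{ for some }1\leq p\leq N\}.\]
This set is compact and invariant, and its orbits have at most $N$ points. So $\dimnuc(C(Y)\rtimes\Z)\leq d+1$ by Proposition~\ref{p:Bounded}. The ideal in \eqref{e:ses} has a quasicentral approximate unit consisting of positive contractions in $C_c(X\setminus Y)$. By Lemma~\ref{l:Colours}(2), there are $e\in C_c(X\setminus Y)$ with $0\leq e\leq1$ and a map $T_0$ with $d+2$ colours such that, writing $a'=e^{1/2}ae^{1/2}$,
\begin{equation}\label{e:Zero}
\|T_0(a)-(1-e)a\|<\varepsilon,\qquad\|a'-ea\|<\varepsilon\qquad(a\in F).
\end{equation}
If there are no periodic points, then $Y=\emptyset$, the ideal is all of $A$, and we may take $T_0=0$.

Each $a'$ is a monomial. Let $L\subseteq C$ be the closure of the union of their tracks. Since $Y$ is invariant and disjoint from $\supp e$, it is disjoint from $L$. A point of $L^{[N]}$ with period at most $N$ would lie in $L\cap Y$. Hence $L^{[N]}\subseteq\Omega_N$.

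\medskip
\noindent\emph{Step 2: two short sets.}
Take $V$ from Lemma~\ref{l:Marker}. Each point of $L^{[N]}$ is mapped by some power of $\theta$ into the interior of a compact subset of $V$. By compactness of $L^{[N]}$, there are a compact set $S\subseteq V$ and an integer $M\geq N$ such that every $x\in L^{[N]}$ has $\theta^j(x)\in S$ for some $|j|\leq M$. We claim that the sets
\[O_1=\{x\in D_{-1}:\theta^j(x)\in V\text{ for some }|j|<3r\},\qquad O_2=L\setminus S\]
are short.

Suppose that $O_1$ contains a string of length $6r(d+1)$. Prolong it at each end by $3r-1$ steps, or as far as the domains permit. The new string has length at most $N$, so it has at most $d+1$ entries in $V$. Every entry of the original string is fewer than $3r$ positions away from one of these. This gives $6r(d+1)\leq(6r-1)(d+1)$, a contradiction.

A string of length $2M+1$ in $L$ has its midpoint in $L^{[N]}$, so it passes through $S$. Thus $O_2$ is short as well.

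\medskip
\noindent\emph{Step 3: an almost invariant partition of unity.}
Choose $\chi\in C_c(V)$ with $0\leq\chi\leq1$ and $\chi=1$ on $S$. Let $\chi_j$ be $\chi\circ\theta^j$ on $D_{-j}$ and zero elsewhere. For $|j|\leq N$ this function is continuous, since $\supp\chi$ is a compact subset of $D_j$. Let $w(t)$ equal $1$ for $|t|\leq r$, vanish for $|t|\geq2r$, and be linear in between. Define the continuous function
\[h=\max_{j\in\Z}\,w(j)\chi_j\colon X\to[0,1].\]
For $x\in D_{-1}$ we have $\chi_j(\theta(x))=\chi_{j+1}(x)$, and therefore $|h(\theta(x))-h(x)|\leq1/r$. Put $u_1=\sin(\pi h/2)$ and $u_2=\cos(\pi h/2)$. For $a\in F$, write $a'=f\delta_n$. Then
\[u_1a'u_1+u_2a'u_2=f\cdot\cos\Big(\frac\pi2\big(h-h\circ\theta^{-n}\big)\Big)\delta_n.\]
Since $1-\cos t\leq|t|$, we obtain
\begin{equation}\label{e:Partition}
\|u_1a'u_1+u_2a'u_2-a'\|\leq\frac{\pi n}{2r}<\varepsilon.
\end{equation}

A point in the track of the monomial $u_ia'u_i$ has the form $y=\theta^{-j}(x)$, with $1\leq j\leq n\leq r$ and $f(x)u_i(x)\neq0$. If $i=1$, then $h(x)>0$, so $x$ is fewer than $2r$ steps from $V$, and $y\in O_1$. If $i=2$, then $\chi(y)=w(-j)\chi_{-j}(x)\leq h(x)<1$, so $y\notin S$; as $y\in L$, we get $y\in O_2$.

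By Step 2 and Lemma~\ref{l:Short}, each of the two families $\{u_ia'u_i:a\in F\}$ lies in a subalgebra of decomposition rank at most $d$. Lemma~\ref{l:Colours}(1), with $g=u_ie^{1/2}$, gives maps $T_1$ and $T_2$ with $d+1$ colours each such that
\[\|T_i(a)-u_ia'u_i\|<\varepsilon\qquad(a\in F).\]
Together with \eqref{e:Zero} and \eqref{e:Partition}, this shows that $T=T_0+T_1+T_2$ satisfies $\|T(a)-a\|<5\varepsilon$ for $a\in F$. It has $(d+2)+2(d+1)=3d+4$ colours, and only $2d+2$ when $T_0=0$.
\end{proof}

A partial action $\theta$ of $\Z$ on $X$ has a \emph{Hausdorff globalization} if there is a homeomorphism $\alpha$ of a Hausdorff space $\tilde X$, containing $X$ as an open subset, such that $\tilde X=\bigcup_n\alpha^n(X)$, $D_n=X\cap\alpha^n(X)$, and $\theta_n$ is the restriction of $\alpha^n$. Such an action need not be generated by a partial automorphism. The next corollary completes the proof of Theorem~\ref{t:Main}.

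\begin{Cor}\label{c:Glob}
If a partial action $\theta$ of $\Z$ on $X$ has a Hausdorff globalization, then $\dimnuc(C_0(X)\rtimes_\theta\Z)\leq3d+3$.
\end{Cor}

\begin{proof}
The space $\tilde X$ is a countable union of open copies of $X$. It is therefore locally compact and second countable, and it has dimension $d$ by Theorem~\ref{t:Dim}(1). The algebra $C_0(X)\rtimes_\theta\Z$ is a hereditary subalgebra of $C_0(\tilde X)\rtimes_\alpha\Z$ by \cite[Theorem~4.18]{Aba}. Apply Theorem~\ref{t:General} to $\alpha$, and then Proposition~\ref{p:Perm}(1).
\end{proof}

\begin{Cor}\label{c:Relative}
Let $\theta$ be a partial automorphism of $X$, and let $Y$ be a closed invariant set containing all periodic points. Then
\[\dimnuc(C_0(X)\rtimes_\theta\Z)\leq\dimnuc(C_0(Y)\rtimes_\theta\Z)+2d+2.\]
\end{Cor}

\begin{proof}
By Theorem~\ref{t:General}, the ideal in \eqref{e:ses} has nuclear dimension at most $2d+1$. Apply Proposition~\ref{p:Perm}(3).
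\end{proof}

\begin{Rmk}\label{r:Rest}
The remaining results of \cite{Gef} on nuclear dimension follow as well.
\begin{enumerate}
\item Corollaries~5.2 and 5.5 there are cases of Proposition~\ref{p:Bounded}, and Theorem~7.1 is a case of Theorem~\ref{t:Minimal}.
\item The set $Y=\bigcap_{n\in\Z}\overline{D_n}$ contains all periodic points. It is invariant, because $\theta^{\pm1}$ maps $\overline{D_n}\cap D_{\mp1}$ into $\overline{D_{n\pm1}}$. For this $Y$, Corollary~\ref{c:Relative} is Theorem~6.2 there. If $\dim(Y)=0$, it gives the bound $2d+5$, improving Corollary~6.3(2).
\item The bounds in Corollary~6.3(1) and Proposition~8.8 there are larger than $3d+3$.
\item If $X$ is compact and infinite, a minimal partial automorphism has no periodic points, so its crossed product has nuclear dimension at most $2d+1$. This is the dimension estimate needed for the classification statement in Corollary~7.6 there. The other hypotheses, simplicity and the UCT, come from \cite[Corollary~29.8]{Exel} and \cite{BL}.
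\end{enumerate}
\end{Rmk}

\end{document}
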